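\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage[hmargin=2cm,vmargin=3cm]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\sm}{\left(\begin{smallmatrix}}
\newcommand{\esm}{\end{smallmatrix}\right)}
\def\CC{\mathbb{C}}
\def\HH{\mathbb{H}}
\def\RR{\mathbb{R}}
\def\ZZ{\mathbb{Z}}
\def\re{\mathrm{Re}}
\def\im{\mathrm{Im}}
\def\reg{\mathrm{reg}}
\def\Tr{\mathrm{Tr}}
\def\SL{\mathrm{SL}}

\begin{document}

\title[The limit formula for traces of singular moduli]{A short proof of the limit formula for traces of singular moduli}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f$ be a weakly holomorphic modular function on $\Gamma_0(N)$ without constant terms, and let $\Tr_D(f)$ be its modular trace of index $D$. Choi and Lim expressed the radial limits of $\sum_{D>0}\Tr_D(f)e^{2\pi iDz}$ through a regularized twisted $L$-function built from the traces of nonpositive index. In this paper, we give a short proof of their formula which uses no regularized Eichler integrals. We treat $z$ and $\bar z$ as independent variables in the modular transformation law, and send only one of them to the cusp. The same identity shows, without Eichler--Shimura cohomology, that the limits determine the shadow for every $N$. This contains the uniqueness theorem of Choi and Lim for square-free $N$.
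\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Let $\HH$ be the upper half plane. For $z=x+iy$, we write $q=e(z):=e^{2\pi iz}$. The function
\[
j_1(z):=j(z)-744=q^{-1}+196884q+\cdots
\]
takes algebraic values at CM points, known as {\it singular moduli}. Their weighted sum over the classes of CM points of discriminant $D<0$ is the trace $\Tr_D(j_1)$. By a theorem of Zagier \cite{Zag}, the series
\[
g_1(z):=-q^{-1}+2+\sum_{D<0}\Tr_D(j_1)q^{|D|}
\]
is modular of weight $\frac32$ on $\Gamma_0(4)$. For $D>0$, the role of CM values is played by integrals along geodesics. Duke, Imamo\={g}lu, and T\'oth \cite{DIT} found that these traces are the coefficients of a mock modular form with shadow $-2g_1$. The two results were carried over to congruence subgroups by Bruinier and Funke \cite{BF} and by Bruinier, Funke, and Imamo\={g}lu \cite{BFI}, respectively. Choi and Lim \cite{CL} then computed the radial limits of the mock modular form in terms of its shadow. In this paper, we give a short proof of their result.

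We first fix the notation needed for the statement. Let $N$ be a positive integer, and let $\mathcal{Q}_{D,N}$ be the set of integral binary quadratic forms $[A,B,C]$ of discriminant $D$ with $N\mid A$, taken positive definite if $D<0$. Let $f$ be a weakly holomorphic modular function on $\Gamma_0(N)$ whose constant term is zero at every cusp. With $\Gamma:=\Gamma_0(N)/\{\pm1\}$, its {\it modular traces} are
\[
\Tr_D(f):=
\begin{cases}
\sum_{Q\in\Gamma\backslash\mathcal{Q}_{D,N}}|\Gamma_Q|^{-1}f(z_Q) & \text{if $D<0$},\\[2pt]
-\frac1{2\pi}\int^{\reg}_{\Gamma\backslash\HH}f(z)\frac{dxdy}{y^2} & \text{if $D=0$},\\[2pt]
\frac1{2\pi}\sum_{Q\in\Gamma\backslash\mathcal{Q}_{D,N}}\int^{\reg}_{\Gamma_Q\backslash c_Q}f(z)\frac{dz}{Q(z,1)} & \text{if $D>0$}.
\end{cases}
\]
Here, $z_Q$ is the CM point of $Q$, $c_Q$ is its oriented geodesic, and the integrals are regularized as in \cite{BFI}. The poles of $f$ give rise to {\it complementary traces} $\Tr^c_{m^2}(f)$, which vanish for large $m$ (see Section \ref{review}). We put
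\begin{align*}
H(f)(z)&:=\sum_{D>0}\Tr_D(f)q^D,\\
W(f)(z)&:=-\frac12\sum_{m>0}\overline{\Tr^c_{m^2}(f)}q^{-m^2}+\frac12\overline{\Tr_0(f)}+\sum_{D<0}\overline{\Tr_D(f)}q^{-D}.
\end{align*}
By \cite{BFI}, $W(f)$ is a weakly holomorphic modular form of weight $\frac32$ on $\Gamma_0(4N)$. Its multiplier system is $\chi_\theta^3$, where
\[
\chi_\theta\sm a&*\\c&d\esm=\varepsilon_d^{-1}\left(\frac cd\right)
\]
is the theta multiplier, and $\varepsilon_d$ is $1$ or $i$ according as $d\equiv1$ or $3\pmod 4$.

Let $\mathcal{C}_N$ be the set of reduced fractions $r=\frac ac$ with $c>0$ and $4N\mid c$. For such an $r$, choose $\gamma=\sm a&*\\c&d\esm\in\Gamma_0(4N)$. If $g=\sum b(n)q^n$ is weakly holomorphic of weight $k$ on $\Gamma_0(4N)$ with multiplier system $\chi_\theta^{2k}$, then the {\it regularized twisted $L$-function} of \cite{CL} is
\begin{equation}\label{Ldef}
\begin{split}
L^{\reg}_r(g,s):={}&\frac1{\Gamma(s)}\Biggl[\sum_{n\neq0}\frac{b(n)e(nr)}{n^s}\Gamma(s,2\pi n)-\frac{(2\pi)^sb(0)}{s}\Biggr]\\
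&+\frac{i^k\chi_\theta(\gamma)^{2k}}{c^k\Gamma(s)}\Biggl[\frac{c^{2k-2s}}{(2\pi)^{k-2s}}\sum_{n\neq0}\frac{b(n)e(-nd/c)}{n^{k-s}}\Gamma\Bigl(k-s,\frac{2\pi n}{c^2}\Bigr)-\frac{(2\pi)^sb(0)}{k-s}\Biggr].
\end{split}
\end{equation}
For earlier $L$-series of this kind, see Bringmann, Fricke, and Kent \cite{BFK}. The finitely many terms with $n<0$ lie on the branch cut of the incomplete gamma function. We give each of them its {\it principal value}, the mean of its values for $\arg n=\pi$ and $\arg n=-\pi$. This is the convention by which the traces of square index are defined in \cite{BFI}. All other powers are taken on the principal branch.

The following is the main theorem of \cite{CL}.

\begin{thm}[{\cite[Theorem 1.1]{CL}}]\label{main}
Let $N$ be a positive integer, and let $f$ be a weakly holomorphic modular function on $\Gamma_0(N)$ whose constant term is zero at every cusp. Then, for every $r=\frac ac\in\mathcal{C}_N$, we have
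\begin{equation}\label{radial}
\lim_{t\to0^+}\left(H(f)(r+it)+\frac{2c_r\sqrt{1+ct}}{ct}\right)=-\overline{L^{\reg}_r\left(W(f),\frac12\right)}+c_r,
\end{equation}
where
\[
c_r:=\frac{e^{i\pi/4}\varepsilon_a^3}{\sqrt{2c}}\left(\frac ca\right)\Tr_0(f).
\]
\end{thm}

\begin{rmk}\label{branchintro}
In \cite{CL}, the branch $\arg n=\pi$ is used. For that branch, (\ref{radial}) holds with $H(f)$ replaced by the corresponding holomorphic part $H(f)+P(f)$, where
\[
P(f)(z):=\frac i2\sum_{m>0}\frac{\Tr^c_{m^2}(f)}{m}q^{m^2}.
\]
The two versions are equivalent (see Remark \ref{branch}). The statement in \cite{CL} must be read with matching conventions on its two sides. If principal values in the traces are combined with $\arg n=\pi$ in (\ref{Ldef}), then the two sides differ by $P(f)(r)$, which is $ie(r)$ for $N=1$ and $f=j_1$.
\end{rmk}

\begin{rmk}
For cuspidal shadows, radial limits were identified with $L$-values by Choi, Lim, and Rhoades \cite{CLR}. Related limits of period functions on $\SL_2(\ZZ)$ were computed by Bringmann, Diamantis, and Ehlen \cite{BDE}. The difficulty in Theorem \ref{main} is that $W(f)$ has poles at the cusps, so that its Eichler integral diverges. The proof in \cite{CL} regularizes such integrals by two successive analytic continuations. It establishes their behavior under changes of cusp and base point, and then represents both the period functions and the $L$-function by them.

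We avoid this theory. We write the completion of $H(f)$ as $H(f)(z)+R(z,z)$, where $R(z,w)$ is a convergent series that is holomorphic in $z$ and $\bar w$. The transformation law extends from $w=z$ to all $w$ by the identity theorem. Formula (\ref{radial}) is this law for fixed $w$ and $z\to i\infty$.

Making $\bar z$ an independent variable is a classical device. Bringmann and Nazaroglu \cite{BN} point it out for Zwegers' indefinite theta functions, and they use two-variable completions to derive the quantum modularity of false theta functions. Moreover, $R(z,w)$ is essentially the series obtained in \cite[Lemma 3.5]{CL} as the value of a regularized integral, and our termwise passage to the limit corresponds to the last step in the proof of \cite[Theorem 4.2]{CL}. The simplification consists in reaching that step directly.
\end{rmk}

Theorem \ref{main} also gives the limits of the period functions
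\[
\psi_\gamma(z):=H(f)(z)-\chi_\theta(\gamma)^{-1}(cz+d)^{-\frac12}H(f)(\gamma z),\qquad\gamma=\sm a&*\\c&d\esm\in\Gamma_0(4N).
\]

\begin{cor}[{\cite[Corollary 1.4]{CL}}]\label{period}
If $\gamma=\sm a&*\\c&d\esm\in\Gamma_0(4N)$, $c>0$, and $r=\frac ac$, then (\ref{radial}) remains true with $\psi_{\gamma^{-1}}$ in place of $H(f)$.
\end{cor}

Let $Q_f(r)$ denote the limit in (\ref{radial}). Our last theorem concerns the extent to which these numbers determine $f$. Part (2) is \cite[Theorem 1.5]{CL}, where it is deduced from the cohomology theory of Bruggeman, Choie, and Diamantis \cite{BCD}. We obtain both parts from the two-variable transformation law.

\begin{thm}\label{unique}
Let $f$ and $g$ satisfy the hypotheses of Theorem \ref{main}, and assume that $Q_f(r)=Q_g(r)$ for all $r\in\mathcal{C}_N$.
\begin{enumerate}
\item We have $W(f)=W(g)$. In particular, $\Tr_D(f)=\Tr_D(g)$ for all $D\leq0$.
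\item If $N$ is square-free and $f,g$ are invariant under all Atkin--Lehner involutions, then $f=g$. In particular, $\Tr_D(f)=\Tr_D(g)$ for all $D$.
\end{enumerate}
\end{thm}

The paper proceeds as follows. In Section \ref{review}, we recall the modularity theorem of \cite{BFI}, which is also the starting point of \cite{CL} and is the only deep result that we use. In Section \ref{two}, we prove the transformation law in two variables. In Section \ref{Lsection}, we write out (\ref{Ldef}) at $s=\frac12$. Section \ref{proofmain} contains the proofs of Theorem \ref{main} and Corollary \ref{period}, and Section \ref{proofunique} contains the proof of Theorem \ref{unique}.

\section{Modular traces and their generating series}\label{review}

In this section, we recall the definitions and the result of \cite{BFI} that we need.

\subsection{Traces of square index}
Let $m>0$ and $Q\in\mathcal{Q}_{m^2,N}$. The group $\Gamma_Q$ is trivial, and $c_Q$ joins two cusps. Fix a point $z_0\in c_Q$. For each endpoint $\ell$ of $c_Q$, choose $\sigma_\ell\in\SL_2(\RR)$ with $\sigma_\ell(i\infty)=\ell$, and write
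\[
f(\sigma_\ell z)=\sum_{n\neq0}a_\ell(n)e(nz),\qquad\sigma_\ell^{-1}z_0=x_\ell+iy_\ell,
\]
where $n$ runs over a discrete subgroup of $\RR$. The regularized cycle integral is
\begin{equation}\label{square}
\int^{\reg}_{c_Q}f(z)\frac{dz}{Q(z,1)}:=\frac1m\sum_\ell\sum_{n\neq0}a_\ell(n)e(nx_\ell)\int_{2\pi ny_\ell}^\infty e^{-u}\frac{du}u,
\end{equation}
with the Cauchy principal value for $n<0$. The complementary trace is
\begin{equation}\label{compl}
\Tr^c_{m^2}(f):=\sum_{Q\in\Gamma\backslash\mathcal{Q}_{m^2,N}}\ \sum_\ell\ \sum_{n<0}a_\ell(n)e(nx_\ell).
\end{equation}
The innermost sum in (\ref{compl}) depends neither on $z_0$ nor on $\sigma_\ell$.

\subsection{Modularity of the generating series}
From now on, we abbreviate
\[
H:=H(f),\qquad W:=W(f)=\sum_{n\gg-\infty}b(n)q^n.
\]
Let
\[
\beta(X):=\int_1^\infty e^{-Xu}\frac{du}{\sqrt u}\quad(\re(X)>0),\qquad\beta^c(X):=\int_0^1e^{-Xu}\frac{du}{\sqrt u}\quad(X\in\CC).
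\]

\begin{thm}[{\cite[Theorem 4.1]{BFI}}]\label{BFIthm}
The function
\[
\hat H(z):=H(z)+2\sqrt y\sum_{n>0}\overline{b(n)}\beta(4\pi ny)q^{-n}-2\sqrt y\sum_{n\leq0}\overline{b(n)}\beta^c(4\pi ny)q^{-n}
\]
is a harmonic weak Maass form of weight $\frac12$ on $\Gamma_0(4N)$ with shadow $-2W$. In particular, the series $H$ and $W$ converge on $\HH$, and
\begin{equation}\label{onevariable}
\hat H(\gamma z)=\chi_\theta(\gamma)(cz+d)^{\frac12}\hat H(z)\qquad\text{for all }\gamma=\sm a&*\\c&d\esm\in\Gamma_0(4N).
\end{equation}
\end{thm}

In \cite{BFI}, the theorem is stated for a vector-valued form $(G_h)_h$. The function $\hat H$ is $\frac1{2\sqrt N}\sum_hG_h(4Nz)$ for the lattice of level $4N$ in \cite[Section 2]{BFI}, whose dual lattice consists of the forms $[A,B,C]$ with $N\mid A$. This change of notation is also written out in \cite[Section 2.4]{CL}.

\section{The completion in two variables}\label{two}

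In this section, we separate the variables $z$ and $\bar z$ in (\ref{onevariable}). For $\re(v)>0$, let
\begin{equation}\label{phidef}
\phi_n(v):=
\begin{cases}
\displaystyle\sqrt{2v}\,e^{2\pi nv}\beta(2\pi nv)=\sqrt{2v}\int_0^\infty\frac{e^{-2\pi nvu}}{\sqrt{1+u}}\,du & \text{if $n>0$},\\[12pt]
\displaystyle-\sqrt{2v}\,e^{2\pi nv}\beta^c(2\pi nv)=-\sqrt{2v}\int_0^1\frac{e^{-2\pi|n|vu}}{\sqrt{1-u}}\,du & \text{if $n\leq0$}.
\end{cases}
\end{equation}
These functions are holomorphic, and $\phi_0(v)=-2\sqrt{2v}$. Let $S$ be the sector $\{v\neq0:|\arg v|\leq\frac\pi3\}$.

\begin{lem}\label{philemma}
\begin{enumerate}
\item If $n>0$, then $|\sqrt v\,\phi_n(v)|\leq|v|/\re(v)$.
\item If $n\neq0$, then $\sqrt v\,\phi_n(v)\to\frac1{\sqrt2\pi n}$ as $v\to\infty$ in $S$.
\end{enumerate}
\end{lem}

\begin{proof}[\bf Proof of Lemma \ref{philemma}]
Part (1) follows from $(1+u)^{-1/2}\leq1$. For (2), we have $(1\pm u)^{-1/2}=1+O(u)$ on $[0,\frac12]$, and the range $u>\frac12$ contributes an exponentially small amount, because $\re(v)\geq|v|/2$ on $S$. Hence, each integral in (\ref{phidef}) equals $\frac1{2\pi|n|v}+O(|v|^{-2})$.
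\end{proof}

On the domain $\Omega:=\{(z,w)\in\CC\times\HH:\im(z)+\im(w)>0\}$, we define
\[
R(z,w):=\sum_{n\gg-\infty}\overline{b(n)e(nw)}\,\phi_n\bigl(-i(z-\bar w)\bigr).
\]
The series $\sum|b(n)e(nw)|$ converges locally uniformly on $\HH$. Thus, by Lemma \ref{philemma} (1), $R$ converges locally uniformly on $\Omega$ and is holomorphic in $(z,\bar w)$. Note that $z$ is allowed to be real. Since $\overline{e(nz)}e^{4\pi ny}=q^{-n}$, we have $\hat H(z)=H(z)+R(z,z)$.

\begin{lem}\label{key}
For $\gamma=\sm a&*\\c&d\esm\in\Gamma_0(4N)$ and all $z,w\in\HH$, we have
\[
H(\gamma z)+R(\gamma z,\gamma w)=\chi_\theta(\gamma)(cz+d)^{\frac12}\bigl(H(z)+R(z,w)\bigr).
\]
\end{lem}

\begin{proof}[\bf Proof of Lemma \ref{key}]
The difference $F(z,w)$ of the two sides is holomorphic in $(z,\bar w)$, and $F(z,z)=0$ by (\ref{onevariable}). Applying $\partial_z^j\partial_{\bar z}^k$ to the last equation shows that every derivative $\partial_z^j\partial_{\bar w}^kF$ vanishes at $(i,i)$. Hence, $F=0$.
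\end{proof}

\section{The regularized $L$-function at $s=\frac12$}\label{Lsection}

In this section, we rewrite the right hand side of (\ref{radial}) in the notation of Section \ref{two}. Fix $r=\frac ac\in\mathcal{C}_N$ and $\gamma=\sm a&*\\c&d\esm\in\Gamma_0(4N)$, and put
\[
\kappa:=e^{i\pi/4}\chi_\theta(\gamma),\qquad w_0:=-\frac dc+\frac i{c^2}.
\]
Since $4\mid c$, the symbol $\left(\frac c\cdot\right)$ is a real character modulo $c$. Thus, $ad\equiv1\pmod c$ gives $\chi_\theta(\gamma)=\varepsilon_a^3\left(\frac ca\right)$. As $\Tr_0(f)=2\overline{b(0)}$, it follows that
\begin{equation}\label{cr}
\kappa^4=-1\qquad\text{and}\qquad c_r=\kappa\sqrt{2/c}\ \overline{b(0)}.
\end{equation}

\begin{lem}\label{Lvalue}
We have
\[
\overline{L^{\reg}_r\left(W,\frac12\right)}=R(r,r+i)-\frac{\kappa\sqrt c}{\sqrt2\pi}\sum_{n\neq0}\frac{\overline{b(n)e(nw_0)}}n+\frac{c_r}c.
\]
\end{lem}

\begin{proof}[\bf Proof of Lemma \ref{Lvalue}]
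We put $k=\frac32$ and $s=\frac12$ in (\ref{Ldef}). On any branch, we have $\Gamma(\frac12,X)=\sqrt\pi-X^{1/2}\beta^c(X)$, so that
\begin{equation}\label{incomplete}
\frac{\Gamma(\frac12,2\pi n)}{\sqrt\pi\,n^{1/2}}=n^{-\frac12}-\sqrt2\,\beta^c(2\pi n).
\end{equation}
For $n>0$, this is $\sqrt2\beta(2\pi n)$. For $n<0$, the two values of $n^{-1/2}$ have mean zero. In both cases, we get the real number $e^{-2\pi n}\phi_n(1)$. Since $\phi_0(1)=-2\sqrt2$, the first line of (\ref{Ldef}) is
\[
\sum_nb(n)e(n(r+i))\phi_n(1)=\overline{R(r,r+i)}.
\]
Since $\Gamma(1,X)=e^{-X}$, the second line is
\[
\kappa^3\Biggl[\frac{\sqrt c}{\sqrt2\pi}\sum_{n\neq0}\frac{b(n)e(nw_0)}n-\frac{\sqrt2\,b(0)}{c^{3/2}}\Biggr].
\]
We take complex conjugates and use (\ref{cr}), by which $\bar\kappa^3=-\kappa$.
\end{proof}

\begin{rmk}\label{branch}
If we take $\arg n=\pi$, then the term $n^{-1/2}=-i/m$ survives in (\ref{incomplete}) for $n=-m^2$. This adds $P(f)(r)$ to the right hand side of (\ref{radial}). Replacing $H$ by $H+P(f)$ adds the same amount to the left hand side, which proves the assertions of Remark \ref{branchintro}. The series $H+P(f)$ is the generating series of traces obtained when the paths in (\ref{square}) pass below $u=0$, since this adds $\pi i$ to each integral with $n<0$. The two conventions for nonholomorphic parts are compared in \cite[Section 2.2]{BDE}.
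\end{rmk}

\section{Proofs of Theorem \ref{main} and Corollary \ref{period}}\label{proofmain}

In this section, we take $w=w_0$ in Lemma \ref{key} and let $z$ tend to $i\infty$. We allow $t$ to be complex, as this will be useful in Section \ref{proofunique}.

\begin{proof}[\bf Proof of Theorem \ref{main}]
For $t\in S$, let
\[
z:=-\frac dc+\frac i{c^2t},\qquad v:=-i(z-\overline{w_0})=\frac{1+t}{c^2t}\in S.
\]
Then $cz+d=\frac i{ct}$, $\gamma z=r+it$, and $\gamma w_0=r+i$. Therefore, Lemma \ref{key} reads
\[
H(r+it)=-R(r+it,r+i)+\frac{\kappa H(z)}{\sqrt{ct}}+\frac{\kappa\sqrt c}{\sqrt{1+t}}\sum_{n\gg-\infty}\overline{b(n)e(nw_0)}\,\sqrt v\,\phi_n(v).
\]
Let $t\to0$ in $S$. The first term tends to $-R(r,r+i)$, since $(r,r+i)\in\Omega$. The second term tends to $0$, since $H(z)=O(e^{-2\pi y})$ as $y\to\infty$. By Lemma \ref{philemma} and dominated convergence, the contribution of the terms with $n\neq0$ tends to
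\[
\frac{\kappa\sqrt c}{\sqrt2\pi}\sum_{n\neq0}\frac{\overline{b(n)e(nw_0)}}n.
\]
By (\ref{cr}), the contribution of $n=0$ is
\[
-\frac{2c_r\sqrt{1+t}}{ct}=-\frac{2c_r}{ct}-\frac{c_r}c+O(t).
\]
Comparing with Lemma \ref{Lvalue}, we obtain
\begin{equation}\label{sector}
H(r+it)=-\frac{2c_r}{ct}-\overline{L^{\reg}_r\left(W,\frac12\right)}+o(1)\qquad\text{as $t\to0$ in $S$}.
\end{equation}
This proves (\ref{radial}), because $\frac{2c_r\sqrt{1+ct}}{ct}=\frac{2c_r}{ct}+c_r+O(t)$.
\end{proof}

\begin{proof}[\bf Proof of Corollary \ref{period}]
With $z$ as above and $t>0$, we have
\[
|\psi_{\gamma^{-1}}(r+it)-H(r+it)|=(ct)^{-\frac12}|H(z)|,
\]
which tends to $0$ with $t$.
\end{proof}

\section{Proof of Theorem \ref{unique}}\label{proofunique}

In this section, we prove Theorem \ref{unique} by means of two lemmas on a single period function. Let $M:=4N$ and $\delta:=\sm1&0\\M&1\esm$, so that $\chi_\theta(\delta)=1$. By Lemma \ref{key}, we have
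\begin{equation}\label{psiR}
\psi_\delta(z)=(Mz+1)^{-\frac12}R(\delta z,\delta w)-R(z,w)\qquad(z,w\in\HH).
\end{equation}
In particular, $\psi_\delta$ extends holomorphically across the positive real axis.

\begin{lem}\label{psizero}
If $Q_f(r)=0$ for all $r\in\mathcal{C}_N$, then $\psi_\delta=0$.
\end{lem}

\begin{proof}[\bf Proof of Lemma \ref{psizero}]
Let $r=\frac ac\in\mathcal{C}_N$ be positive, and let $\lambda:=Mr+1>1$. The point $r':=\delta r\in\mathcal{C}_N$ has denominator $c\lambda$. We have $\delta(r+it)=r'+it'$, where $t'=\frac t{\lambda(\lambda+iMt)}$ lies in $S$ for small $t>0$. By assumption, the constant terms in (\ref{sector}) at $r$ and $r'$ are $-c_r$ and $-c_{r'}$. Hence,
\[
\psi_\delta(r+it)=\frac2{ct}\left(c_{r'}\sqrt{\lambda+iMt}-c_r\right)-c_r+\frac{c_{r'}}{\sqrt\lambda}+o(1).
\]
The left hand side tends to $\psi_\delta(r)$. This forces $c_{r'}\sqrt\lambda=c_r$, and then
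\[
|\psi_\delta(r)|=|c_r|\left|\frac{iM}{c\lambda}-1+\frac1\lambda\right|\leq2|c_r|=\sqrt{2/c}\ |\Tr_0(f)|.
\]
Every positive real number is a limit of points $(1+Mj)/M^k\in\mathcal{C}_N$ with $k\to\infty$. Therefore, $\psi_\delta$ vanishes on the positive real axis, and so it vanishes identically.
\end{proof}

\begin{lem}\label{Wzero}
If $\psi_\delta=0$, then $W=0$.
\end{lem}

\begin{proof}[\bf Proof of Lemma \ref{Wzero}]
In (\ref{psiR}), we take $w=x+i$ and $z=x-i+iv$, where $0\leq x\leq1$ and $v>1$. This gives
\[
\sum_n\overline{b(n)}e^{-2\pi n}e(-nx)\sqrt v\,\phi_n(v)=\left(\frac{Mz+1}v\right)^{-\frac12}R(\delta z,\delta w).
\]
As functions of $u=1/v$, both $(Mz+1)/v$ and $\delta z$ are holomorphic at $u=0$, with values $iM$ and $1/M$. Moreover, $(1/M,\delta w)\in\Omega$. Thus, for some $\epsilon>0$, the right hand side extends to a continuous function on $\{0\leq x\leq1,\ |u|<\epsilon\}$ that is holomorphic in $u$.

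Suppose that $b(n)\neq0$. Integrating against $e(nx)$ over $[0,1]$, we obtain an expansion
\[
\phi_n(v)=\sum_{m\geq0}\alpha_mv^{-m-\frac12}
\]
which converges for large $v$. On the other hand, (\ref{phidef}) shows that $e^{-2\pi nv}\phi_n(v)$ is a primitive of $-\sqrt{2/v}\,e^{-2\pi nv}$. Hence, $\phi_n'(v)=2\pi n\phi_n(v)-\sqrt{2/v}$, that is,
\[
2\pi n\alpha_0=\sqrt2,\qquad2\pi n\alpha_{m+1}=-\left(m+\tfrac12\right)\alpha_m\quad(m\geq0).
\]
For $n=0$, the first equation is impossible. For $n\neq0$, we get $|\alpha_{m+1}/\alpha_m|\to\infty$, which contradicts the convergence.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{unique}]
The traces and the limits are linear in $f$, so we may assume that $g=0$. Part (1) then follows from Lemmas \ref{psizero} and \ref{Wzero}.

For (2), write $f=\sum a(n)q^n$. The sum (\ref{compl}) runs over the $\Gamma$-classes of pairs $(Q,\ell)$, where $\ell$ is an endpoint of $c_Q$. The classes with $\ell$ equivalent to $i\infty$ are represented by $([0,\pm m,j],i\infty)$ with $j$ modulo $m$, and they contribute
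\[
\sum_\pm\ \sum_{j\bmod m}\ \sum_{n<0}a(n)e(\mp nj/m)=2m\sum_{n<0}a(mn).
\]
The Atkin--Lehner involutions preserve $f$ and $\mathcal{Q}_{m^2,N}$. As $N$ is square-free, they permute the cusps of $\Gamma_0(N)$ transitively. Thus, all cusps contribute the same amount, and $W=0$ implies that $\sum_{n<0}a(mn)=0$ for every $m>0$. If $f$ had a pole of order $m$ at $i\infty$, this sum would be $a(-m)\neq0$. Hence, $f$ is holomorphic at $i\infty$, and therefore at every cusp. It follows that $f$ equals its constant term, which is $0$.
\end{proof}

\end{document}
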